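\documentclass[aps,twocolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}


\title{Stabilizability of current oscillations in semiconductor
superlattices by global time-delayed feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which periodic oscillations of a weakly coupled superlattice
can be stabilized by feeding the total current back to the voltage. For any
number of wells, a Floquet mode that cannot be detected or excited at the
contacts has a real positive multiplier. The largest such multiplier is the
exact limit for the contraction per period, and a noninvasive delayed
feedback with phase-dependent gains comes arbitrarily close to it. In
particular, every hyperbolic orbit without a real multiplier above one can
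be stabilized, however unstable it is. We also prove that linear filters
with constant coefficients suffice, for any number and type of unstable
multipliers, if the orbit is stable under current drive and meets explicit
nondegeneracy conditions.
\end{abstract}

\maketitle

A dc-biased semiconductor superlattice \cite{ESA70} can act as a
high-frequency oscillator, because charge fronts are repeatedly injected at
the emitter and travel through the wells \cite{WAC02,BON05}. The same fronts
can also move chaotically \cite{ZHA96,AMA02}. Schlesner {\it et al.}
\cite{SCH03} proposed to restore periodicity by time-delay
autosynchronization \cite{PYR92,SOC94}. They added to the bias the voltage
\begin{equation}
U_c(t)=-K\,[\,\overline J(t)-\overline J(t-\tau)\,]+R\,U_c(t-\tau),
\label{old}
\end{equation}
where $\overline J$ is the total current passed through a low-pass filter
with cutoff $\alpha$. This signal is noninvasive: it vanishes on an orbit of
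period $\tau$. Their simulations showed that it stabilizes one orbit of a
structure with 100 wells, and a loop of the same type was later studied
numerically in the presence of noise \cite{HIZ08}. To our knowledge it has
remained open which orbits can be stabilized from the contacts at all.

The general theory of delayed feedback does not settle this question. Real
multipliers above one restrict the admissible gains \cite{NAK97,HOO12},
although they do not exclude control \cite{FIE07}. Remedies include an
unstable controller \cite{PYR01}, design rules derived from proportional
feedback \cite{PYR13}, periodic switching \cite{PYR18} and, for maps,
observers and dynamic compensators \cite{KON98}. The strongest general
theorem we know for autonomous flows is due to Sieber \cite{SIE16}. It
provides stabilizing gains for any orbit whose monodromy matrix is
controllable by one kick per period. However, that controller measures the
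whole state, uses strong pulsed gains, and converges slowly because $R$ is
close to one. In a superlattice it would require the electron density of
every well.

Here we use only the current and the voltage, and prove three results.
Statement (I) identifies the modes that can be hidden from the contacts.
Statement (II) gives a necessary and sufficient condition for stabilization,
together with the optimal convergence rate. Statement (III) gives conditions
under which Eq.~(\ref{old}), supplemented by two linear time-invariant
filters, succeeds regardless of the number, size and sign of the unstable
multipliers.

We use the sequential tunneling model of Refs.~\cite{WAC02,SCH03}, with
densities $n_1,\dots,n_N$ and fields $F=(F_0,\dots,F_N)$. Signs and units
are chosen such that the carrier charge and the permittivity equal one. The
voltage is measured by the mean field $U=\langle F\rangle$, where
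$\langle F\rangle=(N+1)^{-1}\sum_m F_m$. Writing $f_m(F_m,n_m,n_{m+1})$ for
the current from well $m$ to well $m+1$, we have
\begin{equation}
\dot n_m=f_{m-1}-f_m,\qquad F_m-F_{m-1}=n_m-N_D
\label{model}
\end{equation}
for $m=1,\dots,N$. Here $N_D$ is the doping density, and the contacts obey
$f_0=\sigma F_0$ and $f_N=\sigma F_Nn_N/N_D$ with $\sigma>0$. We work in an
open convex set of field profiles on which the $f_m$ are smooth and
\begin{equation}
p_m=\frac{\partial f_m}{\partial n_m}>0,\qquad
q_m=-\frac{\partial f_m}{\partial n_{m+1}}>0
\label{signs}
\end{equation}
for $m\ge1$, except that $q_N=0$. Thus the current grows with the occupation
of the well it leaves and falls with that of the well it enters. At the
collector this means $F_N>0$. The slopes $g_m=\partial f_m/\partial F_m$ may
have either sign, and the barriers need not be identical.

By Eq.~(\ref{model}), the sum $I=\dot F_m+f_m$ does not depend on $m$.
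Eliminating the densities gives
\begin{equation}
\dot F=I\,\one-f(F),\qquad I=J+\dot U,\qquad J=\langle f\rangle,
\label{ampere}
\end{equation}
with $\one=(1,\dots,1)^T$. Under voltage bias the state is $X=F-U\one$, and
it obeys $\dot X=J\one-f(X+U\one)$.

Let $X_*(t)$ be a periodic orbit at constant voltage $U_0$, with minimal
period $\tau=2\pi/\omega$ and current $J_*(t)=\sum_kJ_ke^{ik\omega t}$. We
assume throughout that its trivial Floquet multiplier $1$ is algebraically
simple. The Jacobian $A(t)$ of $-f(F)$ along the orbit is given by
$(A\xi)_0=-\sigma\xi_0$ and
\begin{equation}
(A\xi)_m=-g_m\xi_m-p_m(\xi_m-\xi_{m-1})+q_m(\xi_{m+1}-\xi_m).
\label{jac}
\end{equation}
Let $Q$ be the orthogonal projection onto the vectors with zero sum. Small
deviations $x,u,j$ of $X,U,J$ satisfy
\begin{equation}
\dot x=Lx+bu,\qquad j=cx+Gu,
\label{lin}
\end{equation}
where $L=QA$ acts on zero-sum vectors, $b=QA\one$,
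$cx=-\langle Ax\rangle$ and $G=-\langle A\one\rangle$.

We call a multiplier $\mu\neq1$ {\it hidden} if at least one of the problems
\begin{align}
\dot x&=Lx,& x(t+\tau)&=\mu x(t),& cx&\equiv0,\label{hid1}\\
\dot\psi&=-L^T\psi,& \psi(t+\tau)&=\psi(t)/\mu,& \psi^Tb&\equiv0
\label{hid2}
\end{align}
has a nonzero solution. In the first case the mode does not appear in the
current, and in the second it does not respond to the voltage. Let $\mu_h$
be the largest modulus of a hidden multiplier, with $\mu_h=0$ if there is
none.

No feedback from $J$ to $U$ can make all linear perturbations decay faster
than $\mu_h^{t/\tau}$. A solution of Eq.~(\ref{hid1}) never excites the
controller, so it survives in the closed loop. A solution of
Eq.~(\ref{hid2}) makes $\psi^Tx$ constant for every input $u$, and
$\psi^T\dot X_*=0$. If $\psi^Tx\neq0$, the part of $x$ transverse to the
orbit therefore stays above a positive multiple of $|\mu|^{t/\tau}$.

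To locate the hidden modes we compare Eq.~(\ref{lin}) with $\dot\xi=A\xi$,
which describes the device driven by the prescribed current $I=J_*(t)$. The
monotonicity of the current-driven model has been used before to study front
propagation \cite{CAR00}. We need the following stronger facts from the
theory of total positivity \cite{SCH70,MAR19}. Consider a periodic linear
system whose matrix is continuous and tridiagonal, with positive entries
next to the diagonal. Its multipliers are positive and simple. The Floquet
solution and the adjoint Floquet solution of the largest multiplier can be
chosen with all components positive. The first component of a nonzero real
solution has only finitely many zeros, so that of a Floquet solution has
none. By time reversal this last property also holds for the adjoint system.

These facts apply to the block $m=1,\dots,N$ of $A$, whose multipliers we
denote by $\nu_1>\dots>\nu_N>0$. The emitter contributes the further
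multiplier $\nu_0=e^{-\sigma\tau}$.

(I) {\it Every hidden multiplier is one of the $\nu_i$, hence real and
positive, and $\mu_h\le\max(\nu_0,\nu_2)$. If $n_1$ is not constant on the
orbit, an arbitrarily small change of the single characteristic $f_1$, which
leaves the orbit unchanged, gives $\mu_h\le\nu_0$.}

Indeed, in Eq.~(\ref{hid1}) the condition $\langle Ax\rangle=0$ means
$QAx=Ax$, so that $\dot x=Ax$. In Eq.~(\ref{hid2}) we have $L^T=QA^T$ and
$0=\psi^Tb=\one^TA^T\psi$, so that $\dot\psi=-A^T\psi$. A hidden mode is
thus a Floquet solution of the current-driven system, or of its adjoint,
whose components sum to zero at all times. This proves the first claim.

For a multiplier larger than $\nu_0$, the emitter components are
\[
x_0=0,\qquad
\psi_0(t)=\int_t^\infty e^{-\sigma(s-t)}p_1(s)\psi_1(s)\,\dd s .
\]
If $\nu_1>\nu_0$, both solutions belonging to $\nu_1$ therefore have a
positive sum, and $\nu_1$ is not hidden. This proves the bound on $\mu_h$.

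For the last claim, suppose that a solution $x$ or $\psi$ belonging to
$\nu_i>\nu_0$ has zero sum. Put $y=F_0$ in the first case and $y=n_1$ in the
second. The field $F_0$ is not constant on the orbit, because $J_*$ is not
(see the next paragraph). Near an attained regular value of $y$, the
projection of the orbit to the $(y,F_1)$ plane is a finite union of smooth
graphs over $y$. On a suitable subinterval any two of them are identical or
disjoint. Choose one graph $F_1=\varphi(y)$ and add
$\lambda\chi\,[F_1-\varphi(y)]$ to $f_1$. Here $\chi(y,F_1)$ is a smooth
bump with $0\le\chi\le1$ that equals one at a point of this graph, and its
support has diameter $h$ and avoids the other graphs. The orbit is
unchanged, while $A$ changes by $O(\lambda)$ during a time $O(h)$. Since
$\nu_i$ is simple, its Floquet solutions change by $O(\lambda h)$. At an
instant where $\chi=1$ we obtain, in the two cases,
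\[
\one^T\dot x=-\lambda x_1+O(\lambda h),\qquad
\one^T\dot\psi=\lambda\psi_1+O(\lambda h).
\]
As $x_1$ and $\psi_1$ never vanish, the sum is no longer identically zero if
$h$ is small and $\lambda\ne0$ is small enough. Sums that were not
identically zero remain so for small $\lambda$. Finitely many such steps
complete the proof of (I).

The current also determines the phase of the orbit, because its minimal
period is $\tau$. This is a special case of Smith's entrainment theorem
\cite{SMI91}, and it can be seen directly. Suppose that $J_*$ has a period
$s$ that is not a multiple of $\tau$. Then $\xi=X_*(t+s)-X_*(t)$ is nonzero
and periodic, with zero time average. By Eq.~(\ref{ampere}) it solves a
linear system whose matrix is the Jacobian averaged over the segment between
the two profiles. Periodicity forces $\xi_0=0$. Hence $\xi_1$ never
vanishes, which contradicts its zero average.

Consequently the indices with $J_k\ne0$ have greatest common divisor one. We
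choose finitely many of them, and integers $l_k$ with $\sum kl_k=1$, and
define $\theta$ modulo $\tau$ by
\begin{equation}
\omega\theta(t)=\sum_kl_k\arg\Big[\frac1{J_k}
\int_0^\tau J(t-s)e^{ik\omega s}\dd s\Big].
\label{phase}
\end{equation}
This is a smooth functional of the recorded current near the orbit, and
$J=J_*(t+t_0)$ gives $\theta=t+t_0$. If $J_1\ne0$, one can simply take the
phase of the fundamental. No external clock is involved.

We now close the loop by setting $U=U_0+U_c$. The state then includes the
contents of the delay lines, regarded as elements of $L^2(0,\tau)$. For both
controllers below, one period of the motion is governed by Volterra
equations with smooth coefficients, in which the stored signals enter
linearly or through integrals. By the implicit function theorem the
time-$\tau$ map is smooth near the orbit. The time shifts of the orbit form
a curve $z(t_0)$ of fixed points. We call a bounded operator
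{\it $\varrho$-stable}, with $\varrho\le1$, if it has $1$ as an isolated,
algebraically simple eigenvalue and the rest of its spectrum lies in the
open disk of radius $\varrho$.

It suffices to show that the derivative $T$ of the time-$\tau$ map is
$\varrho$-stable. To see this, write a nearby state as $z(t_0)+y$, with $y$
in the complementary spectral subspace. Choose an equivalent norm in which
$\|T\|<\varrho$ on that subspace. Since the points with $y=0$ are fixed, one
iteration sends $y$ to $Ty+o(1)\|y\|$ and changes $t_0$ by $O(\|y\|)$. Hence
$y$ decays geometrically with a ratio below $\varrho$, and $t_0$ converges.
All nearby solutions of the nonlinear system then approach a time shift of
the orbit, and $U_c\to0$.

(II) {\it For every $\varrho$ with $\mu_h<\varrho<1$ there is an autonomous,
noninvasive feedback from $J$ to $U$, with delays at most $\tau$, under
which nearby solutions approach the orbit as $O(\varrho^{t/\tau})$. Thus the
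orbit can be made linearly stable from the contacts if and only if
$\mu_h<1$. This holds whenever the orbit has no real multiplier above one,
and whenever $\nu_2<1$.}

The last sentence follows from (I), and necessity was shown above. For the
construction we use the modal criterion for periodic systems \cite{BIT85}.
If no multiplier with $|\mu|\ge1$ admits a solution of Eq.~(\ref{hid2}),
there is a $\tau$-periodic row vector $\kappa(t)$ for which all multipliers
of $L+b\kappa$ lie inside the unit circle. This holds for any periodic pair
$(L,b)$. Adding a multiple of the identity to $L$ replaces the unit circle
by the circle of radius $\varrho$, and $\kappa$ may be taken smooth by
approximation.

The trivial mode is visible in the current, since
$c\dot X_*=\dot J_*\not\equiv0$. The dual criterion therefore gives a smooth
periodic column $\ell(t)$ for which all multipliers of $L-\ell c$ have
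modulus below $\varrho$. Next let $\Phi(t,s)$ be the propagator of $L$ and
$M(t)=\Phi(t,t-\tau)$. Let $\Pi(t)$ be the spectral projection of $M(t)$
that removes the trivial mode. The matrix $L'=L-\lambda(\Id-\Pi)$ has the
same nontrivial modes as $L$, and its remaining multiplier is
$e^{-\lambda\tau}$. For large $\lambda$ the criterion gives a $\kappa$ for
which all multipliers of $L'+\Pi b\kappa$ have modulus below $\varrho$.

Put $\hat\kappa=\kappa(M-\Id)^{-1}\Pi$, with the inverse taken on the range
of $\Pi$, and write $\Delta J=J(t)-J(t-\tau)$, and similarly for other
signals. The controller is
\begin{align}
\dot w&=(L-\ell c)\,w+(b-\ell G)\,\Delta U_c+\ell\,\Delta J,\nonumber\\
U_c(t)&=\hat\kappa\Big[Mw-\!\int_0^\tau\!\Phi(\theta,\theta-s)\,
b(\theta-s)\,U_c(t-s)\,\dd s\Big],
\label{fast}
\end{align}
where coefficients without an argument are evaluated at $\theta(t)$. On the
orbit these equations are solved by $w=0$ and $U_c=0$, whatever the
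coefficients. Deviations of $\theta$ multiply vanishing quantities, so we
may set $\theta=t$ in the linearization.

For $t\ge\tau$ the difference $\Delta x$ obeys Eq.~(\ref{lin}) with input
$\Delta u$. The error $\tilde w=\Delta x-w$ then satisfies
$\dd\tilde w/\dd t=(L-\ell c)\tilde w$. Variation of constants over one
period gives
\[
(M-\Id)x=M\Delta x-\int_0^\tau\Phi(t,t-s)b(t-s)u(t-s)\,\dd s .
\]
With $y=\Pi x$, the linearized loop thus becomes
\[
u=\kappa y-\hat\kappa M\tilde w,\qquad
\dot y=(L'+\Pi b\kappa)y-\Pi b\,\hat\kappa M\tilde w .
\]
Hence $\tilde w$, $y$ and $u$ are $O(\varrho_1^{t/\tau})$ for some
$\varrho_1<\varrho$, uniformly for bounded initial data. The remaining part
of $x$ is $(\psi_*^Tx)\dot X_*$, where $\psi_*$ is the periodic adjoint
solution with $\psi_*^T\dot X_*=1$. It obeys
\begin{equation}
\frac{\dd}{\dd t}\,\psi_*^Tx=\beta u,\qquad\beta=\psi_*^Tb,
\label{prc}
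\end{equation}
so its coefficient converges at the same rate. It follows that $T^n$
converges in norm, with error $O(\varrho_1^n)$, to a projection onto the
time-shift direction. Thus $T$ is $\varrho$-stable, which proves (II).

Together, (I) and (II) show that, apart from a degeneracy that an
arbitrarily small change of $f_1$ removes, any contraction factor above
$\nu_0$ is attainable on an orbit with nonconstant $n_1$. In physical units
$\nu_0=\exp[-\sigma\tau/(\epsilon_r\epsilon_0)]$. This is about
$5\times10^{-5}$ for the values $\sigma=0.5\,\Omega^{-1}\mathrm{m}^{-1}$ and
$\tau=2.29\,$ns of Ref.~\cite{SCH03} and $\epsilon_r\approx13$.

The loop (\ref{fast}) needs phase-dependent gains, whereas Eq.~(\ref{old})
is linear with constant coefficients. We therefore consider a second
controller, which keeps this property:
\begin{align}
\dot U_c&=\alpha(KE-U_c),\qquad E=\tilde J-J,\nonumber\\
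\tilde J(t+\tau)&=\tilde J(t)-\varepsilon\Big[E(t)
+\int_0^\tau H(s)E(t-s)\,\dd s\Big]\nonumber\\
&\quad+\varepsilon\delta\,r^T\eta(t),\nonumber\\
\tau\dot\eta&=\varepsilon\delta\,(B\eta+aE).
\label{slow}
\end{align}
Here $\tilde J$ is the waveform circulating in the delay line, $H$ is a
trigonometric polynomial, $B$ is a constant matrix, and $a,r$ are constant
vectors. For $H=0$ and $r=0$ one finds $E(t)-RE(t-\tau)=-\Delta J$ with
$R=1-\varepsilon$, which is the scheme (\ref{old}). For all coefficients the
orbit is a solution, with $\tilde J=J_*$, $U_c=0$ and $\eta=0$.

We make two assumptions. Assumption (a) is that, for some $K\ne0$ and
$\alpha>0$, the orbit would be linearly stable if $\tilde J$ were held at
the exact waveform $J_*$. In other words, Eq.~(\ref{lin}) together with
\begin{equation}
\dot u=\alpha[K(\phi-j)-u]
\label{inner}
\end{equation}
has all its multipliers inside the unit circle for $\phi=0$. Here $\phi$
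denotes the deviation of $\tilde J$.

The superlattice offers a natural way to satisfy (a). Choose $K\alpha=1$,
which in physical units is the inverse of the device capacitance per area.
Then $\xi=x+u\one$ obeys
\begin{equation}
\dot\xi=A\xi+(j+\dot u)\one=A\xi+(\phi-\alpha\langle\xi\rangle)\one .
\end{equation}
The low-pass filter has turned the voltage source into a current source with
a shunt, and for $\alpha\to0$ the multipliers tend to the $\nu_i$. Hence (a)
holds for small $\alpha$ whenever $\nu_1<1$, however unstable the orbit is
under voltage bias.

This condition is compatible with negative differential conductivity in
arbitrarily long structures. Suppose that, for some $\rho>0$,
\begin{equation}
g_m+p_m(1-1/\rho)-q_m(\rho-1)>0
\label{crit}
\end{equation}
for all $m\ge1$ and all $t$. By Eq.~(\ref{jac}), $\rho^me^{-\lambda t}$ is
then a supersolution for small $\lambda>0$, so that $\nu_1<1$. For constant
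$p>q$ the best choice of $\rho$ gives $g_m>-(\sqrt p-\sqrt q)^2$.

If backward tunneling is neglected, $f_m=n_mv(F_m)$ with $v>0$, there is
also a criterion in terms of the current. (The rest of the argument does not
use $q_m>0$.) Now $A$ is triangular with diagonal entries $-v-v'n_m$. The
identity $\dd\ln v(F_m)/\dd t=J_*v'/v-v'n_m$ shows that barrier $m$
contributes the multiplier
\begin{equation}
\exp\Big\{-\int_0^\tau v\,\big[1-J_*\,(1/v)'\big]\,\dd t\Big\}.
\end{equation}
Thus (a) holds for every orbit along which $J_*\,(1/v)'<1$ at all barriers
$m\ge1$.

Given (a), each periodic $\phi$ produces a unique periodic response in
Eqs.~(\ref{lin}) and (\ref{inner}). This defines an operator
$\Gamma\phi=\phi-j$ on $L^2(0,\tau)$, with matrix elements $\Gamma_{kl}$ in
the basis $e^{ik\omega t}$. Let $\beta_k$ be the Fourier coefficients of the
phase response $\beta$ in Eq.~(\ref{prc}). Assumption (b) is the
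nondegeneracy condition
\begin{equation}
\begin{gathered}
J_k\ne0\ \text{ for }k\ne0,\qquad\beta_k\ne0\ \text{ for all }k,\\
\Gamma_{0l}\ne0\ \text{ for some }l\ne0 .
\end{gathered}
\label{generic}
\end{equation}
No harmonic is missing from the current or from the phase response, and some
ac signal is rectified into a dc voltage. Only finitely many of these
inequalities will be used.

(III) {\it Under assumptions (a) and (b) there are real constant filters
$H,B,a,r$ and a number $\delta>0$ such that the feedback (\ref{slow})
stabilizes the orbit for all sufficiently small $\varepsilon>0$. No
condition on the number, size or sign of the unstable multipliers is
needed.}

The proof separates time scales twice, by the usual decoupling
transformation \cite{KOK86}. We need it in the following form. Let
\begin{equation}
T_\varepsilon=\begin{pmatrix}
T_{11}+O(\varepsilon)&T_{12}+O(\varepsilon)\\
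\varepsilon T_{21}+O(\varepsilon^2)&\Id+\varepsilon T_{22}+O(\varepsilon^2)
\end{pmatrix}
\label{block}
\end{equation}
be bounded operators that have the eigenvalue $1$, and let $T_{11}$ have
spectral radius below one. Suppose that the reduced operator
\[
\Lambda=T_{22}+T_{21}(\Id-T_{11})^{-1}T_{12}
\]
has $0$ as an isolated, algebraically simple eigenvalue, with the rest of
its spectrum in the open left half-plane. Then $T_\varepsilon$ is $1$-stable
for small $\varepsilon>0$.

To verify this, we seek an invariant subspace on which the first component
equals an operator $W$ applied to the second. At $\varepsilon=0$ the
invariance equation is $(\Id-T_{11})W=T_{12}$, so the implicit function
theorem gives $W=(\Id-T_{11})^{-1}T_{12}+O(\varepsilon)$. In adapted
coordinates $T_\varepsilon$ is block triangular, with diagonal blocks
$T_{11}+O(\varepsilon)$ and $\Id+\varepsilon[\Lambda+O(\varepsilon)]$. The
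operator in brackets has one simple eigenvalue near zero, and the rest of
its spectrum stays in a fixed compact subset of the open left half-plane.
For small $\varepsilon$, all of the spectrum of $T_\varepsilon$ except one
simple eigenvalue therefore lies inside the unit circle. The exception must
be the known eigenvalue $1$.

We next reduce $\Gamma$ to a finite matrix. The response $j$ has one more
derivative than $\phi$, so $\Gamma-\Id$ is compact. Split the harmonics into
a low part $|k|\le k_0$ and a high part, labeled $<$ and $>$. For large
$k_0$ we have $\|\Id-\Gamma_{>>}\|\le1/2$, and the off-diagonal blocks are
arbitrarily small. We fix $k_0$ so large that, in addition,
\begin{equation}
S=\Gamma_{<<}-\Gamma_{<>}\Gamma_{>>}^{-1}\Gamma_{><}
\end{equation}
has $S_{0l}\ne0$ for some $l\ne0$.

If $\Gamma\phi=0$, then Eq.~(\ref{inner}) gives $u=0$. Hence $x$ is a
multiple of $\dot X_*$, and $\phi$ is the same multiple of $\dot J_*$.
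Conversely $\Gamma\dot J_*=0$. The kernel of $S$ is therefore spanned by the
vector $V$ with $V_k=ik\omega J_k$. Integrating Eq.~(\ref{prc}) over a
period gives $\sum_k\zeta_k(\Gamma\phi)_k=0$ for every $\phi$, where
$\zeta_k=\beta_{-k}/(\alpha+ik\omega)$. The low part of $\zeta$ thus spans
the left kernel of $S$. By (b), no component of $\zeta$ vanishes, and $V_k$
vanishes only for $k=0$.

It follows that $S$ is irreducible. Suppose that it preserves the vectors
supported on a nonempty proper subset $\Sigma$ of the low harmonics. Then
$S$ is block triangular, and one of its two diagonal blocks is singular. If
the block outside $\Sigma$ is singular, $S$ has a left null vector that
vanishes on $\Sigma$, which is impossible. Otherwise $V$ is supported on
$\Sigma$. Then $\Sigma$ consists of all $k\ne0$, contrary to $S_{0l}\ne0$.

We now choose complex gains $d_k=\overline{d_{-k}}\ne0$ for the low
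harmonics, and put $D=\mathrm{diag}(d_k)$. Their purpose is to make all slow
modes accessible through the dc component alone. This idea is taken from
decentralized control \cite{COR76}, with harmonics in the role of control
stations. We require that zero be an algebraically simple eigenvalue of
$DS$, and that every right or left eigenvector for a nonzero eigenvalue have
a nonzero component $k=0$.

The left null vector of $DS$ is $D^{-1}\zeta$. The first requirement is
therefore $\sum_{|k|\le k_0}\zeta_kV_k/d_k\ne0$, which excludes a hyperplane
in the variables $1/d_k$. For the second, suppose that $DS\phi=\gamma\phi$
with $\gamma\ne0$, $\phi\neq0$ and $\phi_0=0$. Let $\Sigma$ be the support
of $\phi$. Then $S\phi$ vanishes outside $\Sigma$. By irreducibility this
confines $\phi$ to a proper subspace of $\mathbb C^\Sigma$, so its direction
depends on at most $|\Sigma|-2$ parameters. On $\Sigma$ we have
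\[
1/d_k=(S\phi)_k/(\gamma\phi_k).
\]
These $|\Sigma|$ numbers are rational functions of at most $|\Sigma|-1$
parameters, including $\gamma$. They therefore satisfy a nontrivial
polynomial equation that depends only on $S$ and $\Sigma$. Multiplication by
$D$ turns a left eigenvector of $DS$ into a right eigenvector of $DS^T$, to
which the same argument applies. Altogether, the excluded values of
$(1/d_k)$ lie in the zero set of one nonzero polynomial. Such a polynomial
cannot vanish for all $d_k=\overline{d_{-k}}$, because in suitable linear
coordinates these values form an open set of real points. An admissible $D$
thus exists.

Consider the system $\phi'=-DS\phi+e_0\upsilon$ with input $\upsilon$ and
output $(S\phi)_0$, where $e_0$ is the constant function $1$. It is real in
the basis of sines and cosines, and it descends to the quotient by $V$.
There it is controllable and observable, by the eigenvector test and the
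choice of $D$. Any such system is stabilized by an observer-based
compensator of the same order \cite{SON98}. Hence there are real $B,a,r$, of
dimension $2k_0$, for which
\begin{equation}
\Lambda_0=\begin{pmatrix}-DS&e_0r^T\\a\,e_0^TS&B\end{pmatrix}
\end{equation}
has a simple zero eigenvalue and all other eigenvalues in the open left
half-plane. The matrix $B$ need not be stable, as in the controller of
Ref.~\cite{PYR01}.

Finally we set
\begin{equation}
H(s)=\frac1\tau\sum_{|k|\le k_0}(\delta\,d_k-1)\,e^{ik\omega s}.
\end{equation}
On periodic signals, the bracket in Eq.~(\ref{slow}) then multiplies the low
harmonics by $\delta\,d_k$ and leaves the high ones unchanged. (Controllers
built from resonators at the harmonics appear in Ref.~\cite{OLY15}.) Define
an operator $\Lambda_\delta:(\phi,\eta)\mapsto(\phi',\eta')$ by
\begin{align}
\phi_>'&=-(\Gamma\phi)_>,\nonumber\\
\phi_<'&=\delta\,[-D(\Gamma\phi)_<+e_0r^T\eta],\nonumber\\
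\eta'&=\delta\,[B\eta+a(\Gamma\phi)_0].
\label{averaged}
\end{align}
Then $\Id+\Lambda_\delta$ has the form (\ref{block}), with small parameter
$\delta$, first component $\phi_>$, and $T_{11}=\Id-\Gamma_{>>}$. Its
reduced operator is $\Lambda_0$, and it fixes $(\dot J_*,0)$. It is
therefore $1$-stable for small $\delta$, and we fix such a $\delta$. Apart
from a simple zero, the spectrum of $\Lambda_\delta$ lies in a compact
subset of the open left half-plane.

The linearized time-$\tau$ map of Eq.~(\ref{slow}) also has the form
(\ref{block}). Its first component consists of $x$, $u$ and the signal $E$
over the past period. Its second consists of $\eta$ and the waveform $\phi$
stored for the coming period. The block $T_{11}$ is triangular. Its diagonal
blocks are the monodromy matrix of assumption (a) and zero, because the
stored $E$ is overwritten in each period. The operator
$(\Id-T_{11})^{-1}T_{12}$ assigns to $\phi$ its periodic response, for which
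$E=\Gamma\phi$ in both the past and the coming period. Inserting this
response in Eq.~(\ref{slow}), and noting that $\eta$ changes by
$O(\varepsilon)$ in one period, we find that the reduced operator is
$\Lambda_\delta$. Time shifts supply the eigenvalue $1$. The map is thus
$1$-stable for small $\varepsilon$, which proves (III).

In summary, an oscillation of the sequential tunneling model can be
stabilized from the contacts exactly when $\mu_h<1$, and noninvasive delayed
feedback then reaches every contraction factor above $\mu_h$. Instabilities
with negative or complex multipliers are never an obstacle. Under
assumptions (a) and (b), constant linear filters are enough. Both
constructions apply to any smooth finite-dimensional oscillator with one
input and one output, provided that the trivial multiplier is simple and the
output has the minimal period of the orbit. They thereby remove the need for
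full state measurement in Ref.~\cite{SIE16}, together with either the slow
convergence or the time dependence of the gains, at the price of additional
filter variables.

The results are local, and we have not estimated basins of attraction or the
size of the gains. The linear scheme converges slowly, and we have not
checked (a) and (b) for a particular device. The filter coefficients are
computed from the linear response of the target orbit. Small errors in them
preserve stability, and as long as the delay equals the period the control
voltage still vanishes exactly on the orbit.

\end{document}
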